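\documentclass[12pt,a4paper]{amsart}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=27truemm]{geometry}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ol}{\overline}
\newcommand{\ob}{\overline{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\KNT}{\mathsf{KNT}}
\newcommand{\GTP}{\mathsf{GTP}}
\newcommand{\DII}{D\mathrm{II}}
\newcommand{\BII}{B\mathrm{II}}
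\newcommand{\redA}{{\downarrow}^{D_n}_{\DII_n}}
\newcommand{\redB}{{\downarrow}^{\DII_n}_{D_{n-1}}}

\title[KN tableaux, GT patterns, and the Pieri rule]{Kashiwara--Nakashima tableaux, Gelfand--Tsetlin patterns, and the Pieri rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A finite-dimensional simple \(\mathfrak{so}_N\)-module has one basis indexed by Kashiwara--Nakashima tableaux and another indexed by Gelfand--Tsetlin patterns.
  Watanabe found an algorithm that turns tableaux into patterns, and used quantum symmetric pairs to show that it is bijective.
  We give a short proof within crystal theory: the basic step of the algorithm inserts or extracts the largest letter, and bijectivity then comes down to the Pieri rule.
  The argument also removes an assumption in type \(B\) and extends the bijection to spin weights.
\end{abstract}

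\maketitle

\section{Introduction}
\subsection{Patterns and tableaux}
Let \(X^+_N\) be the set of dominant weights of \(\mathfrak{so}_N\), and \(X^+_{N,0}\) the subset of those with integer coordinates.
The simple module of highest weight \(\lambda \in X^+_N\) restricts to \(\mathfrak{so}_{N-1}\) without multiplicities, and the highest weights \(\nu\) that appear are those \emph{interlacing} \(\lambda\), written \(\nu \sqsubset \lambda\).
Repeated restriction leads to a basis indexed by chains of interlacing weights \cite{GeTs50}.
These chains are the \emph{Gelfand--Tsetlin patterns}, and they form a set \(\GTP_N(\lambda)\).

A second index set is the crystal \(\cB(\lambda)\), which Kashiwara and Nakashima \cite{KaNa94} realized by tableaux.
A crystal can be restricted to \(\mathfrak{so}_{N-2}\) by forgetting arrows, so a tableau visibly determines every second weight of a pattern.
The problem is to find the weights in between.

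\subsection{Watanabe's bijection}
Watanabe \cite{Wat26} solved this problem for \(\lambda \in X^+_{2n,0}\).
He singled out the tableaux of \emph{type \(\DII_n\)} by a condition on the first column, and defined two reductions.
The first, \(T \mapsto T\redA\), applies a \emph{successor map} until the tableau is of type \(\DII_n\); the successor is obtained by shortening the first column and inserting the result into the rest of the tableau.
The second, \(T \mapsto T\redB\), erases the entries \(\ob\) and renumbers the others.
The definitions are recalled in \S\ref{ssect_reductions}.

The hard part of his theorem is the bijectivity of the first reduction.
In \cite{Wat26} it is obtained by lifting the successor map to a homomorphism of modules over a coideal subalgebra of the quantum group.
This takes an explicit model of the column modules, built from Birman--Murakami--Wenzl duality, and the representation theory of Kolb and Stephens \cite{KoSt25}.
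The analogous theorem in type \(B\) is stated there under an assumption on the simple modules of the coideal subalgebra.

For a similar algorithm in type \(A\mathrm{II}\), Azenhas \cite{Aze26} has replaced a representation-theoretic proof of surjectivity by a combinatorial one.
A symplectic counterpart of the passage from tableaux to patterns is Sheats' jeu de taquin bijection \cite{She99}.

\subsection{The Pieri rule}\label{ssect_intro_pieri}
Interlacing also governs the tensor product of a simple module with a one-row module \cite{Sun90,Oka16}.
This Pieri rule can be read off from Nakashima's description of tensor products of crystals \cite{Nak93}, as Defosseux does in \cite{Def10}; we repeat that argument in Lemma \ref{lem_pieri}.
We also use the standard idea that branching to a Levi subalgebra is a limiting case of a tensor product (see, for instance, \cite{BeZe01}).
A parametrization of the \(\mathfrak{so}_{N-2}\)-components of \(\cB(\lambda)\) by pairs of horizontal strips, called \(\pm\)-diagrams, already appears in \cite{Sch08,FOS09}.
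We do not need it.

\subsection{Results}
We give a new proof of the main theorem of \cite{Wat26}, for the same maps.

\begin{thm}[Watanabe {\cite[Theorems 1.5.3--1.5.5]{Wat26}}]\label{thm_main}
  Let \(n \geq 2\), \(\lambda \in X^+_{2n,0}\), and \(\nu \in X^+_{2n-1,0}\).
  \begin{enumerate}
    \item\label{item_main_A} The reduction \(T \mapsto T\redA\) is a bijection
    \[
      \KNT^{D_n}(\lambda) \to \bigsqcup_{\xi \sqsubset \lambda} \KNT^{\DII_n}(\xi).
    \]
    \item\label{item_main_B} The reduction \(T \mapsto T\redB\) is a bijection
    \[
      \KNT^{\DII_n}(\nu) \to \bigsqcup_{\mu \sqsubset \nu} \KNT^{D_{n-1}}(\mu).
    \]
    \item\label{item_main_C} Applying the two reductions alternately down to type \(D_1\) and listing the shapes defines bijections
    \[
      \KNT^{D_n}(\lambda) \to \GTP_{2n}(\lambda), \qquad \KNT^{\DII_n}(\nu) \to \GTP_{2n-1}(\nu).
    \]
  \end{enumerate}
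\end{thm}

Our new observation is that every nontrivial step of the successor map is the column insertion of the letter \(\ob\), or the inverse of such an insertion (Lemma \ref{lem_suc}).
When \(\ob\) is inserted again and again into a tableau \(T\), each of the first \(n-1\) row lengths first weakly decreases and then weakly increases.
We call the tuple of their minima the \emph{valley} of \(T\).
It turns out to be the missing weight.

\begin{thm}[Shape of the reduction (Proposition \ref{prop_invariant})]
  For \(T \in \KNT^{D_n}(\lambda)\) and \(1 \leq i < n\), we have
  \[
    \sh(T\redA)_i = \min_{k \geq 0} \sh(\ob^{\,k} \otimes T)_i.
  \]
\end{thm}

For instance, with \(n = 3\), successive insertions of \(\ob\) give
\[
  \ytableausetup{centertableaux}
  T = \begin{ytableau} 1 & 2 \\ \ol{2} & \ob \end{ytableau}
  \ \mapsto\ \begin{ytableau} 2 & \ob \\ \ol{2} \end{ytableau}
  \ \mapsto\ \begin{ytableau} \ob & \ob \end{ytableau}
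  \ \mapsto\ \begin{ytableau} \ob & \ob & \ob \end{ytableau}
  \ \mapsto \cdots.
\]
The first two arrows are successor steps, the third tableau is the reduction of \(T\), and the valley is \((2,0)\).

The Pieri rule shows that the valley, together with restriction to \(D_{n-1}\), is a bijection onto the expected set (Theorem \ref{thm_valley}), and Theorem \ref{thm_main} follows.
Besides general properties of crystals and the theorem of Kashiwara and Nakashima, we quote only Lecouvey's contraction relation for a single column, which is one of the defining relations of the plactic monoid \cite{Lec03}.
Neither quantum symmetric pairs nor a dimension count enters.

The same method proves the type \(B\) bijections of \cite{Wat26} unconditionally (Theorem \ref{thm_B}), and extends the bijection with patterns to spin weights (Corollary \ref{cor_spin}).
We do not revisit the almost orthonormal bases and module homomorphisms constructed in \cite{Wat26}, and we bypass the type \(B\) assumption rather than prove it.

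\subsection{Organization}
Notation is fixed in \S\ref{sect_prelim}, and \S\ref{sect_KN} recalls the tableaux and Watanabe's reductions.
The proof occupies \S\ref{sect_valley}, on valleys, and \S\ref{sect_proof}, on the successor map.
Type \(B\) and spin weights are treated in \S\ref{sect_B}.

\section{Preliminaries}\label{sect_prelim}
This section collects our conventions on weights, crystals, and words.
They agree with \cite{Wat26}; a general reference for crystals is \cite{BuSc17}.

\subsection{Gelfand--Tsetlin patterns}
Let \(N \geq 2\) and \(n := \lfloor N/2 \rfloor\).
Weights of \(\mathfrak{so}_N\) are elements of \(\Z^n \sqcup (\frac12+\Z)^n\), and \(\epsilon_1,\dots,\epsilon_n\) are the unit vectors.
A weight \(\lambda\) belongs to \(X^+_N\) if
\[
  \lambda_1 \geq \dots \geq \lambda_{n-1} \geq |\lambda_n| \quad (N = 2n), \qquad
  \lambda_1 \geq \dots \geq \lambda_n \geq 0 \quad (N = 2n+1).
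\]
Its \emph{size} is \(|\lambda| := \sum_i |\lambda_i|\).
For \(\lambda \in X^+_{N+1}\) and \(\mu \in X^+_N\), we write \(\mu \sqsubset \lambda\) if all their coordinates are congruent modulo \(\Z\) and
\begin{align*}
  &\lambda_1 \geq \mu_1 \geq \lambda_2 \geq \dots \geq \lambda_n \geq |\mu_n| && (N = 2n), \\
  &\lambda_1 \geq \mu_1 \geq \lambda_2 \geq \dots \geq \mu_n \geq |\lambda_{n+1}| && (N = 2n+1).
\end{align*}
For integer weights this says that the Young diagrams, with row lengths \(|\lambda_i|\) and \(|\mu_i|\), differ by a horizontal strip.
The set \(\GTP_N(\lambda)\) consists of the chains \(\lambda^2 \sqsubset \dots \sqsubset \lambda^N = \lambda\) with \(\lambda^k \in X^+_k\).

\subsection{Crystals}
By a \emph{crystal} we mean a disjoint union of copies of highest weight crystals \(\cB(\lambda)\), \(\lambda \in X^+_N\).
The highest element of \(\cB(\lambda)\) is denoted by \(b_\lambda\).
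If the component of an element \(b\) is isomorphic to \(\cB(\lambda)\), we put \(\sh(b) := \lambda\) and let \(\sP(b) \in \cB(\lambda)\) be the image of \(b\) under the unique isomorphism.
We write \(b \equiv c\) when \(\sP(b) = \sP(c)\).

On \(b_1 \otimes b_2\), the operator \(\widetilde{E}_i\) acts on the left factor if \(\varepsilon_i(b_1) > \varphi_i(b_2)\), and \(\widetilde{F}_i\) does so if \(\varepsilon_i(b_1) \geq \varphi_i(b_2)\); otherwise they act on the right factor.
This rule has three immediate consequences.
\begin{itemize}
  \item[(C1)] If \(b_1 \equiv c_1\) and \(b_2 \equiv c_2\), then \(b_1 \otimes b_2 \equiv c_1 \otimes c_2\).
  \item[(C2)] If \(b_1 \otimes b_2\) and \(c_1 \otimes c_2\) lie in one component, then so do \(b_1\) and \(c_1\), and so do \(b_2\) and \(c_2\).
  \item[(C3)] The element \(b_1 \otimes b_2\) is highest if and only if \(b_2\) is highest and \(\varepsilon_i(b_1) \leq \varphi_i(b_2)\) for all \(i\).
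  It is lowest if and only if \(b_1\) is lowest and \(\varphi_i(b_2) \leq \varepsilon_i(b_1)\) for all \(i\).
\end{itemize}

For \(N \geq 3\), put \(J := \{2,\dots,n\}\), except that \(J := \emptyset\) for \(N = 4\).
Keeping only the arrows labelled by \(J\), and dropping the first coordinate of all weights, turns an \(\mathfrak{so}_N\)-crystal into an \(\mathfrak{so}_{N-2}\)-crystal.
(For \(\mathfrak{so}_1\), the only weight is the empty tuple, it interlaces every element of \(X^+_2\), and its crystal is a point.)
We speak of \emph{\(J\)-components} and \emph{\(J\)-lowest} elements, and write \(\sP'\) for the map \(\sP\) of the restricted crystal.
Note that \(b \equiv c\) implies \(\sP'(b) = \sP'(c)\).

\subsection{Words}
The letters of type \(D_n\) are
\[
  1 \prec \dots \prec n-1 \prec n, \ol{n} \prec \ol{n-1} \prec \dots \prec \ob,
\]
with \(n\) and \(\ol{n}\) incomparable.
They form a crystal with \(\wt(i) = \epsilon_i = -\wt(\ol{i})\) and, for \(n \geq 2\), with arrows
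\[
  i \xrightarrow{i} i+1, \quad \ol{i+1} \xrightarrow{i} \ol{i} \quad (i < n), \qquad
  n-1 \xrightarrow{n} \ol{n}, \quad n \xrightarrow{n} \ol{n-1}.
\]
A word \(a_l \cdots a_1\) is identified with \(a_l \otimes \dots \otimes a_1\).
A \emph{factor} of a word is a subword of consecutive letters.

For \(n \geq 2\), the letter \(\ob\) is lowest, and \(\varepsilon_i(\ob) = 0\) exactly when \(i \in J\).
So it restricts to the trivial \(D_{n-1}\)-crystal, and for every element \(b\) of a crystal,
\begin{equation}\label{eq_trivial}
  \sP'(\ob \otimes b) = \sP'(b).
\end{equation}

\section{Kashiwara--Nakashima tableaux of type \texorpdfstring{\(D\)}{D}}\label{sect_KN}
Here we state the results that we quote, and define the maps in Theorem \ref{thm_main}.

\subsection{Columns and tableaux}\label{ssect_KN}
Let \(\ba = a_l \cdots a_1\) be a word and \(z \in \{1,\dots,n\}\).
Let \(\sN_z(\ba)\) count the letters of \(\ba\) that lie in \(\{1,\dots,z,\ol{z},\dots,\ob\}\).
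The number \(z\) is \emph{occupied} in \(\ba\) if \(z\) and \(\ol{z}\) both occur, and \emph{deep} if moreover \(\sN_z(\ba) > z\).

\begin{defi}[Columns and rows]
  The word \(\ba\) is \emph{quasi-increasing} if \(a_r \prec a_{r+1}\) or \(\{a_r,a_{r+1}\} = \{n,\ol{n}\}\) for every \(r < l\).
  A \emph{column} is a quasi-increasing word of length at most \(n\) without deep numbers; it is drawn with \(a_1\) on top.
  A \emph{row} is a word \(x_k \cdots x_1\) with \(x_k \preceq \dots \preceq x_1\).
\end{defi}

Factors of columns are columns, and a row never contains both \(n\) and \(\ol{n}\).

We identify a filling of a Young diagram with the word that reads its columns from left to right, each from bottom to top.
For \(\lambda \in X^+_{2n,0}\), let \(T_\lambda\) be the filling whose \(i\)-th row consists of \(|\lambda_i|\) letters \(i\), with \(\ol{n}\) in place of \(n\) if \(\lambda_n < 0\).
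By \cite[\S 6]{KaNa94}, the set \(\KNT^{D_n}(\lambda)\) of \emph{Kashiwara--Nakashima tableaux} of shape \(\lambda\) is the component of \(T_\lambda\) in the crystal of words.
We identify it with \(\cB(\lambda)\), so that \(T_\lambda = b_\lambda\) and \(\sP(\ba)\) is the insertion tableau of the word \(\ba\).
From the explicit description of tableaux in \cite[\S 6]{KaNa94} we need only the following.
\begin{itemize}
  \item[(K1)] The columns form a union of components of the crystal of words, and the columns of a tableau are columns in the above sense.
  \item[(K2)] The rows of length \(k\) form the component \(\cB(k\epsilon_1)\), with lowest element \(\ob^{\,k}\) (for \(n \geq 2\)).
  \item[(K3)] A filling with fewer than \(n\) rows, strictly increasing down columns and weakly increasing along rows, is a tableau provided that no number is occupied in it and the letters \(n,\ol{n}\) are confined to one row.
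\end{itemize}
Indeed, in (K3) all the configuration conditions of \cite{KaNa94} are vacuous.

\subsection{Contraction}
Let \(z\) be occupied in a quasi-increasing word \(\ba\).
We write \(\ba \Rightarrow z\) for the result of erasing \(z\) and \(\ol{z}\).
If \(z = n\), one adjacent pair of these letters is erased; the choice does not matter, since they alternate.

\begin{prop}[Contraction relation {\cite[\S 3.2]{Lec03}}]\label{prop_contraction}
  Let \(\mathbf{w}\) be a quasi-increasing word that is not a column, but all of whose proper factors are columns.
  Then \(\mathbf{w} \equiv (\mathbf{w} \Rightarrow z)\), where \(z\) is the least deep number in \(\mathbf{w}\).
\end{prop}

\subsection{Reductions}\label{ssect_reductions}
From now on \(n \geq 2\).
The next three definitions are Watanabe's \cite[\S 4]{Wat26}.
Let \(\ba_{>1}\) denote the word \(\ba\) with its letters \(1\) and \(\ob\) erased.

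\begin{defi}[Type \(\DII\)]\label{def_DII}
  A column \(\ba\) is of \emph{type \(\DII_n\)} if its length is less than \(n\), it does not contain \(1\), and \(\sN_z(\ba_{>1}) < z\) for every occupied \(z\).
  A tableau is of type \(\DII_n\) if its first column is; this includes the empty tableau.
  Its shape is then \((\nu,0)\) for some \(\nu \in X^+_{2n-1,0}\), which we also call its shape.
  These tableaux form the set \(\KNT^{\DII_n}(\nu)\).
\end{defi}

\begin{defi}[Reduction from \(D_n\) to \(\DII_n\)]\label{def_redA}
  For a column \(\ba\), put
  \[
    \ba^{\downarrow} :=
    \begin{cases}
      \ba & \text{if \(\ba\) is of type \(\DII_n\)}, \\
      \ba_{>1} & \text{if it is not, and contains \(1\) or \(\ob\)}, \\
      \ob\,(\ba \Rightarrow z) & \text{otherwise},
    \end{cases}
  \]
  where \(z\) is the least occupied number with \(\sN_z(\ba) \geq z\).
  The \emph{successor} of a tableau \(T = \ba\,T'\) with first column \(\ba\) is \(\suc(T) := \sP(\ba^{\downarrow}\,T')\).
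  The first tableau of type \(\DII_n\) among \(T, \suc(T), \suc^2(T),\dots\) is denoted by \(T\redA\).
\end{defi}

The number \(z\) in the third case exists.
This is clear if \(\ba\) has length less than \(n\).
If it has length \(n\), then some number is occupied because \(1\) and \(\ob\) are absent, and the largest one satisfies \(\sN_z(\ba) \geq n-(n-z)\).
The iteration stops, since the size of the shape of a word is at most its length, and hence
\begin{equation}\label{eq_size}
  |\sh(\suc(T))| < |\sh(T)| \quad \text{if \(T\) is not of type \(\DII_n\)}.
\end{equation}

\begin{defi}[Reduction from \(\DII_n\) to \(D_{n-1}\)]\label{def_redB}
  For a tableau \(T\) of type \(\DII_n\), the filling \(T\redB\) is obtained by deleting the boxes that contain \(\ob\), and then replacing each \(i\) by \(i-1\) and each \(\ol{i}\) by \(\ol{i-1}\).
\end{defi}

\section{Valleys}\label{sect_valley}
In this section \(\lambda \in X^+_{2n}\) is arbitrary; spin weights are allowed.
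We label the \(J\)-components of \(\cB(\lambda)\) by tensoring with the crystal \(\cR = \bigsqcup_{k \geq 0} \cB(k\epsilon_1)\) of all rows.

\subsection{The Pieri rule}
By (C3), each highest element of \(\cR \otimes \cB(\lambda)\) has the form \(\bx \otimes b_\lambda\).
To a row \(\bx\) we attach \(\nu = (\nu_1,\dots,\nu_{n-1})\) and \(\rho\) by
\begin{equation}\label{eq_nu_rho}
  \nu_i := \lambda_i - (\text{number of letters \(\ol{i}\) in \(\bx\)}), \qquad \rho := \lambda + \wt(\bx).
\end{equation}
The following lemma is known; see \S\ref{ssect_intro_pieri}.

\begin{lem}[Pieri rule]\label{lem_pieri}
  The map \(\bx \otimes b_\lambda \mapsto (\nu,\rho)\) is a bijection from the highest elements of \(\cR \otimes \cB(\lambda)\) to the pairs in \(X^+_{2n-1} \times X^+_{2n}\) with \(\nu \sqsubset \lambda\) and \(\nu \sqsubset \rho\).
\end{lem}
\begin{proof}
  A row is given by the multiplicities of its letters, the only constraint being that \(n\) and \(\ol{n}\) do not both occur.
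  So \eqref{eq_nu_rho} matches rows with the pairs \((\nu,\rho)\) that have coordinates in \(\lambda_1+\Z\) and satisfy \(\nu_i \leq \min(\lambda_i,\rho_i)\) for \(i < n\).

  A letter \(x\) has \(\varepsilon_i(x) = \max(0,-\langle h_i,\wt(x)\rangle)\), where \(h_i\) is the \(i\)-th simple coroot.
  By (C3), therefore, \(x_k \cdots x_1 \otimes b_\lambda\) is highest if and only if the path from \(\lambda\) with steps \(\wt(x_1),\dots,\wt(x_k)\) stays dominant.
  This path lowers the coordinates \(1,\dots,n-1\) in turn, moves the last coordinate monotonically, and then raises the coordinates \(n-1,\dots,1\) in turn.
  It consists of straight segments joining the points
  \[
    (\nu_1,\dots,\nu_i,\lambda_{i+1},\dots,\lambda_n), \qquad (\nu_1,\dots,\nu_i,\rho_{i+1},\dots,\rho_n) \qquad (0 \leq i < n).
  \]
  By convexity it stays dominant if and only if these points are dominant, that is, if and only if \(\nu_i \geq \max(|\lambda_{i+1}|,|\rho_{i+1}|)\) for \(1 \leq i < n\).
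  The upper and lower bounds on \(\nu_i\) together are the two interlacing conditions.
\end{proof}

\subsection{Inserting the largest letter}
Let \(b \in \cB(\lambda)\), and let \(x_k \cdots x_1 \otimes b_\lambda\) be the highest element in the component of \(\ob^{\,k} \otimes b \in \cR \otimes \cB(\lambda)\).
By (C2) and (C3), erasing \(x_k\) gives the highest element in the component of \(\ob^{\,k-1} \otimes b\).
Hence the letters \(x_j = x_j(b)\) do not depend on \(k\), and
\begin{equation}\label{eq_record}
  x_1(b) \succeq x_2(b) \succeq \cdots, \qquad \sh(\ob^{\,k} \otimes b) = \lambda + \sum_{j=1}^k \wt(x_j(b)).
\end{equation}

\begin{defi}[Valley]
  The \emph{valley} of \(b\) is the \((n-1)\)-tuple \(\val(b)\) with coordinates
  \[
    \val(b)_i := \min_{k \geq 0} \sh(\ob^{\,k} \otimes b)_i = \lambda_i - \#\{ j \mid x_j(b) = \ol{i} \}.
  \]
  We put \(\Phi(b) := (\val(b), \sP'(b))\).
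\end{defi}

The two expressions agree because in \eqref{eq_record} every \(\ol{i}\) comes before every \(i\).
From \eqref{eq_trivial} and \eqref{eq_record} we read off:
\begin{itemize}
  \item[(V1)] If \(x_1(b) \notin \{1,\dots,n-1\}\), then \(\Phi(\sP(\ob \otimes b)) = \Phi(b)\).
  \item[(V2)] We have \(\val(b) = (\lambda_1,\dots,\lambda_{n-1})\) if and only if \(x_1(b) \notin \{\ob,\dots,\ol{n-1}\}\).
\end{itemize}

\begin{thm}[Valley bijection]\label{thm_valley}
  The valley is constant on \(J\)-components, and \(\Phi\) is a bijection
  \[
    \cB(\lambda) \to \bigsqcup_{\mu \sqsubset \nu \sqsubset \lambda} \{\nu\} \times \cB(\mu).
  \]
\end{thm}
\begin{proof}
  The operators labelled by \(J\) act on \(\ob^{\,k} \otimes b\) through \(b\), which gives the first claim.
  It remains to show that \(b \mapsto (\val(b), \sh(\sP'(b)))\) is a bijection from the \(J\)-lowest elements of \(\cB(\lambda)\) to the pairs \((\nu,\mu)\) with \(\mu \sqsubset \nu \sqsubset \lambda\).

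  Choose \(M \in \lambda_1 + \Z_{>0}\) so large that \(k(b) := M + \wt(b)_1 \geq \varphi_i(b)\) for all \(b \in \cB(\lambda)\) and all \(i\).
  By (C3), the lowest elements of \(\cR \otimes \cB(\lambda)\) are the \(\ob^{\,k} \otimes b\) with \(\varphi_i(b) \leq k\,\varepsilon_i(\ob)\) for all \(i\).
  Those whose weight has first coordinate \(-M\) are therefore exactly the elements
  \[
    \ob^{\,k(b)} \otimes b, \qquad \text{\(b\) \(J\)-lowest}.
  \]
  The lowest weight of \(\cB(\rho)\) is \((-\rho_1,\dots,-\rho_{n-1},(-1)^{n-1}\rho_n)\).
  Passing from the lowest to the highest element of each component and applying Lemma \ref{lem_pieri}, we obtain a bijection from the \(J\)-lowest elements \(b\) to the pairs \((\nu,\rho)\) with
  \[
    \nu \sqsubset \lambda, \qquad \nu \sqsubset \rho, \qquad \rho_1 = M.
  \]

  Since \(\rho_1 > \lambda_1\), the letter \(1\) occurs among \(x_1(b),\dots,x_{k(b)}(b)\).
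  All later letters are then \(1\), so \(\nu = \val(b)\).
  Next let \(\mu := \sh(\sP'(b))\).
  The lowest weight of \(\cB(\mu)\) is that of \(\cB(\rho)\) without its first coordinate, whence
  \[
    \rho = (M,\mu_1,\dots,\mu_{n-2},-\mu_{n-1}).
  \]
  As \(M > \lambda_1 \geq \nu_1\), this substitution turns the condition \(\nu \sqsubset \rho\) into \(\mu \sqsubset \nu\).
\end{proof}

\section{Bijectivity of the reductions}\label{sect_proof}
We now show that Watanabe's reductions compute the map \(\Phi\).

\subsection{The successor map}
\begin{lem}[Successor and insertion]\label{lem_suc}
  Let \(T \in \KNT^{D_n}(\lambda)\) have first column \(\ba = a_l \cdots a_1\).
  \begin{enumerate}
    \item\label{item_stop} If \(T\) is of type \(\DII_n\), then \(x_1(T) \notin \{\ob,\dots,\ol{n-1}\}\).
    \item\label{item_insert} If \(T\) is not of type \(\DII_n\) and \(\ob \notin \ba\), then \(\suc(T) \equiv \ob\,T\).
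    \item\label{item_extract} If \(T\) is not of type \(\DII_n\) and \(\ob \in \ba\), then \(l = n\), \(T \equiv \ob\,\suc(T)\), and \(x_1(\suc(T)) \in \{n,\ol{n}\}\).
  \end{enumerate}
\end{lem}
\begin{proof}
  \eqref{item_stop}
  Suppose that \(x_1(T) = \ol{j}\) with \(j < n\).
  Then \(\lambda-\epsilon_j\) is dominant, so \(j \leq l\).
  The words \(\ob\,T\) and \(\ol{j}\,T_\lambda\) lie in one component, and by (C2) so do their initial factors \(\ob\,\ba\) and \(\ol{j}\,l \cdots 2\,1\).
  If \(\ob \notin \ba\), the former is a column by Definition \ref{def_DII}, whereas \(j\) is deep in the latter; this contradicts (K1).
  If \(\ob \in \ba\), the former begins with the row \(\ob\,\ob\), whereas \(\ol{j}\,l\) is not a row; this contradicts (C2) and (K2).

  \eqref{item_insert}
  By (C1), it suffices to show that \(\ob\,\ba \equiv \ba^{\downarrow}\).
  The word \(\ob\,\ba\) is quasi-increasing, and \(\sN_z(\ob\,\ba) = \sN_z(\ba)+1\) for all \(z\).
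  So its least deep number is \(1\) if \(1 \in \ba\), and is the number \(z\) of Definition \ref{def_redA} otherwise.
  In both cases, erasing the corresponding pair leaves \(\ba^{\downarrow}\).

  To apply Proposition \ref{prop_contraction}, we check that the proper factors of \(\ob\,\ba\) are columns.
  Each is a factor of the column \(\ba\) or of \(\mathbf{c} := \ob\,a_l \cdots a_2\).
  Let \(y\) be occupied in \(\mathbf{c}\).
  Then \(y \neq 1\), as only \(a_1\) can equal \(1\), so \(y\) is occupied in \(\ba\).
  The letter \(a_1\) is counted by \(\sN_y\), because \(a_1 \prec y\) or \(y = n\).
  Thus \(\sN_y(\mathbf{c}) = \sN_y(\ba) \leq y\), and \(\mathbf{c}\) is a column.

  \eqref{item_extract}
  As \(1\) is not deep in \(\ba\), we have \(1 \notin \ba\).
  Also \(\sN_z(\ba_{>1}) = \sN_z(\ba)-1 < z\) for occupied \(z\).
  So the condition of Definition \ref{def_DII} that fails is the one on the length, and \(l = n\).
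  Now \(T = \ob\,\mathbf{w}\) for a word \(\mathbf{w}\), and \(\suc(T) = \sP(\mathbf{w})\) by definition.
  Hence \(T \equiv \ob\,\suc(T)\).
  The word \(T_\lambda\) begins with \(n\) or \(\ol{n}\), so (C2) and (C3) give \(\sh(\mathbf{w}) = \lambda \mp \epsilon_n\).
  By \eqref{eq_record}, this is the last claim.
\end{proof}

\begin{prop}[Shape of the reduction]\label{prop_invariant}
  For \(\nu \in X^+_{2n-1,0}\), we have
  \begin{equation}\label{eq_fibre}
    \KNT^{\DII_n}(\nu) = \{ T \in \KNT^{D_n}((\nu,0)) \mid \val(T) = \nu \}.
  \end{equation}
  For \(\lambda \in X^+_{2n,0}\) and \(T \in \KNT^{D_n}(\lambda)\), we have
  \begin{equation}\label{eq_factor}
    \Phi(T) = \bigl(\sh(T\redA),\ \sP'(T\redA)\bigr).
  \end{equation}
\end{prop}
\begin{proof}
  Let \(T\) have shape \((\nu,0)\).
  If it is of type \(\DII_n\), then \(\val(T) = \nu\) by Lemma \ref{lem_suc} \eqref{item_stop} and (V2).
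  If not, case \eqref{item_insert} of the lemma applies, as \(l < n\).
  By \eqref{eq_size}, adding \(\wt(x_1(T))\) then lowers the size of \((\nu,0)\).
  So \(x_1(T) \in \{\ob,\dots,\ol{n-1}\}\) and \(\val(T) \neq \nu\).
  This proves \eqref{eq_fibre}.

  For \eqref{eq_factor}, it now suffices to show that \(\Phi(\suc(T)) = \Phi(T)\) whenever \(T\) is not of type \(\DII_n\).
  In case \eqref{item_insert}, inequality \eqref{eq_size} rules out \(x_1(T) \in \{1,\dots,n-1\}\), so (V1) applies to \(T\).
  In case \eqref{item_extract}, (V1) applies to \(\suc(T)\).
\end{proof}

\subsection{Tableaux and patterns}\label{ssect_final}
\begin{proof}[Proof of Theorem \ref{thm_main}]
  By \eqref{eq_fibre} and Theorem \ref{thm_valley} for the weight \((\nu,0)\), the set \(\KNT^{\DII_n}(\nu)\) is a union of \(J\)-components, and
  \begin{equation}\label{eq_Pprime}
    \sP' \colon \KNT^{\DII_n}(\nu) \to \bigsqcup_{\mu \sqsubset \nu} \KNT^{D_{n-1}}(\mu) \quad \text{is a bijection}.
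  \end{equation}

  \eqref{item_main_A}
  By \eqref{eq_factor}, the shape of \(T\redA\) is \(\val(T)\), which interlaces \(\lambda\), and \(\Phi\) is the composite
  \[
    \KNT^{D_n}(\lambda) \xrightarrow{\ \redA\ } \bigsqcup_{\xi \sqsubset \lambda} \KNT^{\DII_n}(\xi) \xrightarrow{(\sh,\,\sP')} \bigsqcup_{\mu \sqsubset \xi \sqsubset \lambda} \{\xi\} \times \KNT^{D_{n-1}}(\mu).
  \]
  The composite is bijective by Theorem \ref{thm_valley}, and the second arrow by \eqref{eq_Pprime}.
  So the first arrow is bijective.

  \eqref{item_main_B}
  We show that the reduction is the map \eqref{eq_Pprime}.
  For \(\mu \sqsubset \nu\) and \(S \in \KNT^{D_{n-1}}(\mu)\), replace each \(i\) in \(S\) by \(i+1\) and each \(\ol{i}\) by \(\ol{i+1}\), and put \(\ob\) in the remaining boxes of the diagram of \(\nu\).
  Call the result \(S^\nu\).
  Since \(\ob\) is trivial for \(D_{n-1}\), the map \(S \mapsto S^\nu\) is an isomorphism onto a \(J\)-component of the crystal of words.
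  In particular \(\sP'(S^\nu) = S\).

  The added boxes form a horizontal strip, so \((T_\mu)^\nu\) is a tableau by (K3).
  It has fewer than \(n\) rows, no letter \(1\), and no occupied number, so it lies in \(\KNT^{\DII_n}(\nu)\).
  Its whole \(J\)-component therefore lies there too.
  Thus \(S \mapsto S^\nu\) is the inverse of \eqref{eq_Pprime}, and visibly \(S^\nu\redB = S\).

  \eqref{item_main_C}
  Use \eqref{item_main_A} and \eqref{item_main_B} alternately, and note that each set \(\KNT^{D_1}(\mu)\) has exactly one element.
\end{proof}

\section{Type \texorpdfstring{\(B\)}{B} and spin weights}\label{sect_B}
Let \(n \geq 1\).
The one new feature of type \(B_n\) is the letter \(0\), which supplies the sign in a dominant weight of \(\mathfrak{so}_{2n}\).

\subsection{Tableaux and reductions}
The alphabet gains a letter \(0\) of weight zero with \(n \prec 0 \prec \ol{n}\), and the \(n\)-arrows become \(n \to 0 \to \ol{n}\).
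A word is quasi-increasing if \(a_r \prec a_{r+1}\) or \(a_r = a_{r+1} = 0\) for each \(r\), and a row may contain \(0\) at most once.
The letter \(0\) is not counted by \(\sN_z\) and is kept in \(\ba_{>1}\).
Columns and \(\KNT^{B_n}(\lambda)\) are then defined as in \S\ref{ssect_KN}.

By \cite[\S 5]{KaNa94}, (K1) and (K2) hold, the columns of length \(l\) form the component \(\cB(\epsilon_1+\dots+\epsilon_l)\), and (K3) holds for all fillings with at most \(n\) rows and entries in \(\{2,\dots,n,\ob\}\).
Proposition \ref{prop_contraction} holds with one addition \cite[\S 3.2]{Lec03}: if \(\mathbf{w}\) has no deep number, then it contains \(0\), and is equivalent to the word obtained by erasing one \(0\).

Following \cite[\S 7]{Wat26}, \emph{type \(\BII_n\)} is defined as in Definition \ref{def_DII}, without the condition on the length.
For \(\nu \in X^+_{2n,0}\), put \(\nu^+ := (\nu_1,\dots,\nu_{n-1},|\nu_n|)\).
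The set \(\KNT^{\BII_n}(\nu)\) consists of the tableaux of type \(\BII_n\) in \(\KNT^{B_n}(\nu^+)\) whose first column contains \(\ob\) if \(\nu_n < 0\), and does not if \(\nu_n > 0\).
We regard \(\nu\) as their shape.
The reduction from \(B_n\) to \(\BII_n\) is given by Definition \ref{def_redA}.
The reduction from \(\BII_n\) to \(B_{n-1}\) is given by Definition \ref{def_redB}, followed by erasing one \(0\) from each column that still has length \(n\).

\begin{rem}[Reading of the definitions]
  A column containing \(\ob\) is always of type \(\BII_n\).
  The case distinction for the column reduction in \cite[\S 7.2]{Wat26} is printed with \(\ob\) where \(1\) is needed.
  We use the version that inverts the connecting map defined there, as in type \(D\).
\end{rem}

\subsection{Valleys}
Let \(\lambda \in X^+_{2n+1}\).
For a row \(\bx\) and \(i \leq n\), let \(\kappa_i\) be \(\lambda_i\) minus the number of letters \(\ol{i}\) in \(\bx\).
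Put \(\rho := \lambda+\wt(\bx)\) and
\begin{equation}\label{eq_nu_B}
  \nu := (\kappa_1,\dots,\kappa_{n-1},\pm\kappa_n), \quad \text{with the plus sign exactly when \(0\) occurs}.
\end{equation}
The sequence \eqref{eq_record} is defined as before, and \(\val(b)\) is obtained by applying \eqref{eq_nu_B} to it.
Again \(\Phi := (\val,\sP')\).

\begin{prop}[Valley bijection]\label{prop_valley_B}
  Theorem \textup{\ref{thm_valley}} holds for \(\lambda \in X^+_{2n+1}\).
\end{prop}
\begin{proof}
  The path in the proof of Lemma \ref{lem_pieri} now descends from \(\lambda\) to \(\kappa\), rests there if \(0 \in \bx\), and ascends to \(\rho\).
  It stays dominant if and only if \(\kappa_i \geq \max(\lambda_{i+1},\rho_{i+1})\) for \(i < n\) and \(\kappa_n \geq 0\).
  Since \(\varepsilon_n(0) = 1\), the letter \(0\) imposes the further condition \(\kappa_n > 0\) in (C3).
  So the highest elements of \(\cR \otimes \cB(\lambda)\) correspond bijectively to the pairs \((\nu,\rho) \in X^+_{2n} \times X^+_{2n+1}\) with \(\nu \sqsubset \lambda\) and \(\nu \sqsubset \rho\).
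  The proof of Theorem \ref{thm_valley} now applies, with the change that the lowest weight of \(\cB(\rho)\) is \(-\rho\), so that \(\rho = (M,\mu)\).
\end{proof}

\subsection{Bijections}
\begin{lem}[Successor and insertion]\label{lem_suc_B}
  Let \(\lambda \in X^+_{2n+1,0}\), let \(T \in \KNT^{B_n}(\lambda)\) have first column \(\ba\) of length \(l\), and put \(x := x_1(T)\).
  \begin{enumerate}
    \item\label{item_B_insert} If \(T\) is not of type \(\BII_n\), then \(\suc(T) \equiv \ob\,T\) and \(x\) is barred.
    \item\label{item_B_zero} If \(T\) is of type \(\BII_n\), \(l = n\), and \(\ob \notin \ba\), then \(x = 0\).
    Moreover, \(\sP(\ob\,T)\) is obtained from \(T\) by erasing one \(0\) from the first column and appending \(\ob\) at its bottom.
    \item\label{item_B_stop} For all other \(T\) of type \(\BII_n\), we have \(x \in \{1,\dots,n\}\).
  \end{enumerate}
\end{lem}
\begin{proof}
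  \eqref{item_B_insert}
  Here \(\ob \notin \ba\), and the proof of Lemma \ref{lem_suc} \eqref{item_insert} applies; now \(a_1 \prec y\) holds even for \(y = n\).
  The size of the shape drops, so \(x\) is barred.

  \eqref{item_B_zero}
  The word \(\ob\,\ba\) has length \(n+1\) and no deep number.
  By contraction, it is equivalent to the column \(\mathbf{c}\) obtained by erasing one \(0\), whose shape has size \(n\).
  By (C2), it lies in the same component as \(x\,n \cdots 2\,1\).
  If \(x\) were barred, the latter word would contract to one of length \(n-1\), which is impossible.
  If \(x \preceq n\), then \(x\,n\) would be a row, while \(\ob\,a_n\) is not.
  So \(x = 0\).

  Write \(T = \ba\,T'\).
  The word \(\mathbf{c}\,T' \equiv \ob\,T\) has shape \(\lambda\), and lies in the same tensor product of column crystals as \(T\).
  The only element of weight \(\lambda\) in that product is \(T_\lambda\).
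  Hence \(\mathbf{c}\,T'\) is a tableau.

  \eqref{item_B_stop}
  The proof of Lemma \ref{lem_suc} \eqref{item_stop}, with \(j \leq n\), shows that \(x\) is not barred.
  If \(x = 0\), then \(\lambda_n > 0\), so \(l = n\) and \(\ob \in \ba\).
  But \(\ob\,\ob\) is a row and \(0\,n\) is not, contrary to (C2) and (K2).
\end{proof}

\begin{thm}[Reductions in type \(B\)]\label{thm_B}
  Let \(\lambda \in X^+_{2n+1,0}\) and \(\nu \in X^+_{2n,0}\).
  The two reductions are bijections
  \[
    \KNT^{B_n}(\lambda) \to \bigsqcup_{\xi \sqsubset \lambda} \KNT^{\BII_n}(\xi), \qquad
    \KNT^{\BII_n}(\nu) \to \bigsqcup_{\mu \sqsubset \nu} \KNT^{B_{n-1}}(\mu).
  \]
  Listing the shapes of the successive reductions therefore defines bijections \(\KNT^{B_n}(\lambda) \to \GTP_{2n+1}(\lambda)\) and \(\KNT^{\BII_n}(\nu) \to \GTP_{2n}(\nu)\).
\end{thm}
\begin{proof}
  By Lemma \ref{lem_suc_B} and \eqref{eq_nu_B}, a tableau of shape \(\nu^+\) lies in \(\KNT^{\BII_n}(\nu)\) if and only if its valley is \(\nu\).
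  Inserting \(\ob\) into \(T\) removes the first term of the sequence \eqref{eq_record}, and so preserves \(\Phi\) if that term is barred.
  Hence \(\Phi \circ \suc = \Phi\).
  This gives the analogues of \eqref{eq_factor} and, by Proposition \ref{prop_valley_B}, of \eqref{eq_Pprime}.
  The first bijection follows as in \S\ref{ssect_final}.

  It remains to identify the second reduction with \(\sP'\).
  If \(\nu_n \leq 0\), the argument with \(S^\nu\) in \S\ref{ssect_final} applies, the \(n\)-th row of \(S^\nu\) being empty or filled with \(\ob\).
  If \(\nu_n > 0\), Lemma \ref{lem_suc_B} \eqref{item_B_zero} shows that \(\sP(\ob\,T)\) falls under the previous case and has the same reduction as \(T\).
  It also has the same image under \(\sP'\), by \eqref{eq_trivial}.
\end{proof}

\begin{cor}[Arbitrary dominant weights]\label{cor_spin}
  Let \(N \geq 3\) and \(\lambda \in X^+_N\), possibly a spin weight.
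  The map
  \[
    b \mapsto \bigl(\sh(b),\ \val(b),\ \sh(\sP'(b)),\ \val(\sP'(b)),\ \dots\bigr),
  \]
  continued down to \(\mathfrak{so}_2\), is a bijection \(\cB(\lambda) \to \GTP_N(\lambda)\).
  For \(\lambda \in X^+_{N,0}\), it is Watanabe's bijection.
\end{cor}
\begin{proof}
  Iterate Theorem \ref{thm_valley} or Proposition \ref{prop_valley_B}.
  The last assertion follows from \eqref{eq_factor}, its type \(B\) analogue, and the identification of the second reduction with \(\sP'\).
\end{proof}

\end{document}
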